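\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\spr}{\operatorname{spr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}

\title{On almost commuting non-normal matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{15A27, 47A55, 14P10, 32U05.}

\begin{document}

\begin{abstract}
Two arbitrary $n\times n$ contractions $x,y$ with a small commutator are close to a commuting pair, but not uniformly in $n$. We prove that the distance is at most $300\,n^{3/2}\|[x,y]\|^{1/(78n)}$, and that the commuting pair can be chosen so that $x$ acquires no new eigenvalues. For such approximants the order $1/n$ of the exponent is optimal. If the eigenvalues are free to move, we obtain an exponent of order $1/\sqrt n$ for complex symmetric matrices and, up to a commutator of rank one, for all matrices.
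\end{abstract}

\maketitle

\section{Introduction}
Let $\M_n$ be the algebra of complex $n\times n$ matrices with the operator norm. The following is the quantitative form of a problem of Rosenthal \cite{Ros} and Halmos \cite{Hal}.

\begin{question}\label{q}
Given $\ep>0$, for which $\delta>0$ does every pair $x,y\in\M_n$ with
$$\|x\|\le1,\quad \|y\|\le 1,\quad \|[x,y]\|\le\delta$$
admit commuting $x',y'\in\M_n$ with $\|x-x'\|+\|y-y'\|\le\ep$?
\end{question}

For self-adjoint pairs, $\delta$ need not depend on $n$ \cite{Lin}, and its optimal order is $\ep^2$ \cite{KS}. For unitary pairs there is an obstruction \cite{Voi}, the winding number, and it is the only one \cite{ELP,GL}. Dor-On, Hall and Kachkovskiy \cite{DHK} made the last statement effective, with the distance bound $C\delta^{2/15}$. Their paper is the starting point of this one. We seek effective bounds in the remaining classical case, where
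\begin{itemize}
\item $x$ and $y$ are arbitrary contractions;
\item $\delta$ depends on $n$, as it must by an example of Choi \cite{Choi}.
\end{itemize}
The existence of some $\delta(n,\ep)>0$ was shown in \cite{LT} and follows from compactness. If $x=x^*$, one can take $\delta$ of order $\ep^2/n$ \cite{PS}. Without such an assumption the spectral theorem is unavailable. The only published estimates known to us then come from general {\L}ojasiewicz inequalities: \cite{JKS} gives the distance bound $C_n\delta^{\gamma}$ with $\gamma=3^{-n^2}$.

\subsection{Almost commuting non-normal matrices: overview and the main result}
A small perturbation of a non-normal matrix can move its eigenvalues a long way. It is therefore natural to ask for approximants that respect the spectrum as well as the norm. (For another constrained form of Question \ref{q} with a sharp answer, see \cite{BK}.) Our main result produces such approximants.

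\begin{thm}\label{th_main}
For all contractions $x,y\in\M_n$ there exist $x',y'\in\M_n$ such that
$$[x',y']=0,\quad \sigma(x')\subset\sigma(x),\quad \|x-x'\|+\|y-y'\|\le 300\,n^{3/2}\,\|[x,y]\|^{\frac1{78n}}.$$
\end{thm}

In particular, if $x$ is nilpotent or has real spectrum, then the same is true of $x'$. The exponent has the correct order, even if the eigenvalues of $x'$ are only required to be near those of $x$. Denote the spectral radius by $\spr$.

\begin{thm}\label{th_lower}
Let $n\ge2$ and $0<\ep\le 1/600$. There exist a nilpotent contraction $x\in\M_n$ and a self-adjoint unitary $y\in\M_n$ with $\|[x,y]\|\le(144\ep)^{n/6}$ such that
$$\|x-x'\|+\|y-y'\|+\spr(x')\ge\ep\quad\text{whenever}\quad[x',y']=0.$$
\end{thm}

Thus the best exponent in Theorem \ref{th_main} lies between $1/(78n)$ and $6/n$. For each small fixed $\ep$, the answer to Question \ref{q} with the condition $\sigma(x')\subset\sigma(x)$ is $\delta=\exp(-n^{1+o(1)})$.

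To describe the proof, fix the contractions $x,y$ and put $\Sigma=\sigma(x)$ and $g(\zeta)=\det(\zeta-x)$. Give $V=\M_n\oplus\M_n$ the Hilbert--Schmidt norm $\|\cdot\|_2$. For $p=(a,b)\in V$ write $\mu(p)=[a,b]$, and let
$$\mathcal B=\{p\colon \|a\|\le2,\ \|b\|\le 2\},\qquad \mathcal C=\{p\colon \mu(p)=0,\ \sigma(a)\subset\Sigma\}.$$
We approach $\mathcal C$ through the relation $[a,b]=h\,g(a)$, in which $h\in\C\setminus\{0\}$ is an additional unknown. Define
\begin{equation}\label{eq_nu}
F(p,h)=h^{-2}\bigl(\mu(p)-h\,g(a)\bigr),\qquad \nu(p,h)=|h|\bigl(1+\|F(p,h)\|_2^2\bigr).
\end{equation}
The estimates involve a scale $s$ and two quantities derived from it:
\begin{equation}\label{eq_scale}
0<s\le10^{-6}n^{-9/2},\qquad K=s^{-n},\qquad r=100\,n^{3/2}s^{1/3}\le 1.
\end{equation}
Theorem \ref{th_main} rests on two statements. The first identifies the limits as $h\to0$.

\begin{lem}\label{lemma_limit}
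Suppose that $p_k\in\mathcal B$, $p_k\to p$, $h_k\to0$, and that $\nu(p_k,h_k)$ is bounded. Then $p\in\mathcal C$.
\end{lem}

The second says that a small value of $\nu$ can be made much smaller nearby.

\begin{thm}\label{th_step}
Let $s,K,r$ be as in \eqref{eq_scale}. Suppose that the closed ball $B\subset V$ of radius $r$ about $p_0$ lies in $\mathcal B\setminus\mathcal C$, and that $\nu(p_0,h_0)\le K^{-12}$. Then $\nu(p_1,h_1)\le K^{-24}$ for some $p_1\in B$ and $h_1\ne0$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{th_main}]
Assume $\delta=\|[x,y]\|>0$. Put $s_0=\delta^{1/(26n)}$ and $R=200\,n^{3/2}s_0^{1/3}$. If $R\ge1$, take $(x',y')=(x,0)$. Otherwise the scales $s_j=s_0^{2^j}$ satisfy \eqref{eq_scale}, and the associated quantities satisfy $K_{j+1}=K_j^2$ and $\sum_jr_j\le R$.

Let $p_0=(x,y)$ and $h_0=\|[x,y]\|_2^{1/2}$. Since $g(x)=0$ by the Cayley--Hamilton theorem,
$$\nu(p_0,h_0)=2h_0\le2n^{1/4}K_0^{-13}\le K_0^{-12}.$$
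The closed ball of radius $R$ about $p_0$ lies in $\mathcal B$. Suppose that it misses $\mathcal C$. Repeated use of Theorem \ref{th_step} gives $(p_j,h_j)$ with $\|p_{j+1}-p_j\|_2\le r_j$ and $|h_j|\le\nu(p_j,h_j)\le K_j^{-12}$. The points $p_j$ converge in the ball, and the limit is in $\mathcal C$ by Lemma \ref{lemma_limit}, a contradiction. So the ball contains some $(x',y')\in\mathcal C$, and $\|x-x'\|+\|y-y'\|\le\sqrt2R$.
\end{proof}

Theorem \ref{th_step} is motivated by two well-known facts, see for example \cite{GG}: the commutator is a moment map for a complex symplectic form on $V$, and the commuting pairs in which $a$ has a prescribed spectrum form a Lagrangian variety. Three features of the proof turn these facts into an estimate.
\begin{enumerate}
\item The term $h\,g(a)$ keeps the eigenvalues of $a$ near $\Sigma$ without adding any equations. The map $F$ has $n^2$ components and $2n^2+1$ variables, so the kernel of $dF$ has dimension at least $n^2+1$. This is too large for an isotropic subspace of $V$.
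\item We work at a maximum of a penalized function, in the spirit of Ekeland's principle \cite{Eke}. The logarithm of $\nu$ contributes nothing to its Levi form along the kernel of $dF$.
\item The function also contains a plurisubharmonic weight, built from a version of Rota's similarity model \cite{Rot}. The similarity may be exponentially large, but the Levi form of the weight at the maximum is bounded in terms of its logarithm. This forces the kernel of $dF$ to be almost isotropic, contrary to (1).
\end{enumerate}

We do not determine the optimal exponent when the spectral condition is dropped altogether. In that direction, a different symplectic argument gives the following.

\begin{thm}\label{th_sqrt}
For every $n$ there is $C_n$ such that for all contractions $x,y\in\M_n$ there exist $x',y'\in\M_n$ with
$$\rank[x',y']\le1,\qquad\|x-x'\|+\|y-y'\|\le C_n\|[x,y]\|^{\frac1{160\sqrt n}}.$$
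If $x=x^T$ and $y=y^T$, then $x',y'$ can be chosen symmetric and commuting.
\end{thm}

A pair whose commutator has rank at most one is simultaneously triangularizable \cite{Laf,Gur}. Hence Theorem \ref{th_sqrt} is also a stable version of the triangularization theorem for commuting matrices.

\subsection{Structure of the paper}
Section \ref{s_prelim} introduces the symplectic form, locates the eigenvalues of $a$, and proves Lemma \ref{lemma_limit}. Section \ref{s_weight} constructs the weight and bounds the symplectic form by its Levi form. Theorems \ref{th_step} and \ref{th_lower} are proved in Section \ref{s_main}. Section \ref{s_sqrt} proves Theorem \ref{th_sqrt}, using facts on valued fields that are collected in Appendix \ref{app}.

\section{Preliminaries}\label{s_prelim}
Throughout Sections \ref{s_prelim}--\ref{s_main}, the numbers $s,K,r$ are as in \eqref{eq_scale}. Since $K\ge10^6n^4$ and $K\ge10^{6n}$, factors such as $4n$ or $10^n$ can be absorbed by one power of $K$. We will also use the bound
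\begin{equation}\label{eq_inverse}
\|c^{-1}\|\le\|c\|^{n-1}/|\det c|
\end{equation}
for invertible $c\in\M_n$, which follows from the singular value decomposition.

\subsection{The commutator and the symplectic form}
For $v=(\dot a,\dot b)$ and $v'=(\dot a',\dot b')$ in $V$, and for $X\in\M_n$, let
$$\omega(v,v')=\tr(\dot a\dot b'-\dot a'\dot b),\qquad X\cdot p=([X,a],[X,b]).$$
We have $d\mu_p(v)=[\dot a,b]+[a,\dot b]$. Cyclicity of the trace and the Jacobi identity give
\begin{equation}\label{eq_moment}
\omega(X\cdot p,v)=\tr\bigl(X\,d\mu_p(v)\bigr),\qquad d\mu_p(X\cdot p)=[X,\mu(p)].
\end{equation}

\begin{lem}\label{lemma_pair}
Every complex subspace $T\subset V$ with $\dim T>n^2$ contains unit vectors $v,v'$ with $\omega(v,v')=1$.
\end{lem}
\begin{proof}
The map $J(\dot a,\dot b)=(-\dot b^*,\dot a^*)$ is an antilinear isometry, and $\omega(v,Jv)=\|v\|_2^2$. The complex subspaces $T$ and $J^{-1}T$ each have more than half the dimension of $V$. Take a unit vector $v$ in their intersection, and $v'=Jv$.
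\end{proof}

\subsection{Location of the eigenvalues}
Write $R(\zeta)=(\zeta-a)^{-1}$. Call $a\in\M_n$ \emph{localized} if $\|a\|\le2$ and every eigenvalue of $a$ is at distance at most $4s$ from $\Sigma$.

\begin{lem}\label{lemma_lock}
If $p=(a,b)\in\mathcal B$ and $\|hF(p,h)\|_2\le K^{-4}$, then $a$ is localized.
\end{lem}
\begin{proof}
Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $a$, and suppose that $\operatorname{dist}(\lambda_1,\Sigma)>4s$. By Chebyshev's lower bound for monic polynomials on an interval, there is $t\in(0,2s]$ with
$$\prod_{l}\bigl|t-|\lambda_l-\lambda_1|\bigr|\ge(s/2)^n.$$
On the circle $|\zeta-\lambda_1|=t$, inequality \eqref{eq_inverse} gives $\|R(\zeta)\|\le5^n(2/s)^n\le K^2$. On the closed disc that it bounds, $|g|\ge(2s)^n\ge K^{-1}$. The Riesz idempotent of $a$ for this disc is therefore
$$P=\frac1{2\pi i}\oint g(\zeta)^{-1}R(\zeta)\,g(a)\,d\zeta .$$
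Now $g(a)=h^{-1}[a,b]-hF$, and $\tr(R(\zeta)[a,b])=0$ because $R(\zeta)$ commutes with $a$. Hence
$$1\le\tr P\le t\cdot K\cdot\sqrt nK^2\cdot K^{-4}<1,$$
which is absurd.
\end{proof}

\subsection{Proof of Lemma \ref{lemma_limit}}
Write $p_k=(a_k,b_k)$ and $F_k=F(p_k,h_k)$. Then $\|h_kF_k\|_2^2\le|h_k|\,\nu(p_k,h_k)\to0$. So $\mu(p_k)=h_k(g(a_k)+h_kF_k)\to0$, and $\mu(p)=0$. For each $s$ as in \eqref{eq_scale}, Lemma \ref{lemma_lock} shows that $a_k$ is localized for all large $k$. Eigenvalues depend continuously on the matrix, and $s$ is arbitrarily small, so $\sigma(a)\subset\Sigma$. \qed

\section{A plurisubharmonic weight and approximate isotropy}\label{s_weight}

\subsection{Definition of the weight}
Start with the closed discs of radius $8s$ about the points of $\Sigma$. Whenever two discs meet, replace them by one disc that contains both and whose radius is at most the sum of their radii. This ends with at most $n$ disjoint closed discs $D_c$ whose radii add up to at most $8ns\le1/2$. Let $\Gamma$ be the union of their positively oriented boundaries. Each $\zeta\in\Gamma$ has $|\zeta|\le2$ and is at distance at least $8s$ from $\Sigma$. If $a$ is localized, then $\Gamma$ encloses $\sigma(a)$, and \eqref{eq_inverse} gives
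$$\|R(\zeta)\|\le4^{n-1}(4s)^{-n}\le K,\qquad\zeta\in\Gamma.$$

Let $\mathcal H=\bigoplus_cH^2(D_c)\otimes\C^n$, where the Hardy spaces are taken with normalized arc length. For a continuous function $S\colon\Gamma\to\M_n$, define
$$I(S)\colon\mathcal H\to\C^n,\qquad I(S)\xi=\frac1{2\pi i}\oint_\Gamma S(\zeta)\xi(\zeta)\,d\zeta.$$
Then $\|I(S)\|\le\max_\Gamma\|S\|$. For localized $a$ put $Q=Q(a)=I(R)$, so that $\|Q\|\le K$. The constant function with value $\xi\in\C^n$ has norm at most $\sqrt n\|\xi\|$, and $Q$ maps it to $\xi$. Thus $Q$ is onto, and its right inverse of least norm, $Q^+=Q^*(QQ^*)^{-1}$, satisfies $\|Q^+\|\le\sqrt n$. The operator $\Pi=Q^+Q$ is the orthogonal projection onto $(\ker Q)^\perp$ and has rank $n$. The weight is
$$\Phi(a)=\log\det QQ^*.$$
Since $n^{-1}\le QQ^*\le K^2$, we have
\begin{equation}\label{eq_osc}
\Bigl|\frac1{2n}\Phi(a)\Bigr|\le\log K.
\end{equation}

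In a neighborhood of any localized matrix, $Q$ is holomorphic and onto, so $\Phi$ is smooth. Given $v=(\dot a,\dot b)\in V$, a dot will denote the derivative in the direction $v$. We have $\dot Q=I(R\dot aR)$. Split it as
\begin{equation}\label{eq_X}
\dot Q=XQ+E,\qquad X=\dot QQ^+,\quad E=\dot Q(1-\Pi);\qquad\|X\|\le\sqrt nK^2\|v\|_2,
\end{equation}
and put $\mathcal L(v)=\|Q^+E\|_2$. At $z=0$, with $G=QQ^*$,
\begin{equation}\label{eq_levi}
\begin{aligned}
\partial_z\Phi(a+z\dot a)&=\tr(G^{-1}\dot QQ^*)=\tr X,\\
\partial_z\partial_{\bar z}\Phi(a+z\dot a)&=\tr\bigl(G^{-1}\dot Q(1-\Pi)\dot Q^*\bigr)=\mathcal L(v)^2,
\end{aligned}
\end{equation}
where the last equality uses $(Q^+)^*Q^+=G^{-1}$.

\subsection{The symplectic form and the Levi form}

\begin{prp}\label{prop_iso}
Let $p=(a,b)\in\mathcal B$, with $a$ localized and $\|\mu(p)\|\le K^{-9}$. Let $\Lambda\ge2\sqrt n$, and let $v,v'\in V$ be unit vectors with
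$$\|d\mu_p(v)\|,\ \|d\mu_p(v')\|\le K^{-6},\qquad\mathcal L(v),\ \mathcal L(v')\le\Lambda.$$
Then $|\omega(v,v')|\le48\,ns\Lambda^2+K^{-2}$.
\end{prp}
\begin{proof}
With $X,E$ as in \eqref{eq_X}, write $v-X\cdot p=(\alpha,\beta)$. Note that $\|X\|\le K^3$.

Let $M$ be multiplication by $\zeta$ on $\mathcal H$. Cauchy's theorem gives $QM=aQ$, and hence $\dot QM=\dot aQ+a\dot Q$. Multiplying on the right by $Q^+$, we get
$$\dot a=(XQ+E)MQ^+-aX=[X,a]+EMQ^+,\qquad\text{so}\qquad Q^+\alpha Q=Q^+EM\Pi.$$
Write $M=M_1+M_0$, where $M_1$ acts on the $c$th summand of $\mathcal H$ as multiplication by the center of $D_c$. Then $\|M_0\|\le8ns$. The operator $Q$ maps the $c$th summand into the spectral subspace of $a$ for $D_c$, and these subspaces are linearly independent. Therefore $\ker Q$ is the direct sum of its intersections with the summands, and $\Pi$ commutes with $M_1$. Since $E\Pi=0$, it follows that $EM_1\Pi=0$, and
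\begin{equation}\label{eq_alpha}
\|Q^+\alpha Q\|_2\le8ns\Lambda.
\end{equation}

Next let matrices act on $\mathcal H$ pointwise. From $[R,b]=R\,\mu(p)R$ we obtain $Qb=bQ+L$, where $L=I(R\,\mu(p)R)$. The hypotheses give
$$\|L\|\le K^{-7},\qquad\|\dot L\|\le K^2K^{-6}+2K^3K^{-9}\le2K^{-4}.$$
Differentiate the identity $Qb=bQ+L$ and multiply on the right by $Q^+$. The result is
$$\dot b=[X,b]+EbQ^++Q\dot bQ^++(XL-\dot L)Q^+,$$
so that
$$Q^+\beta Q=Q^+Eb\,\Pi+\Pi\,\dot b\,\Pi+Q^+(XL-\dot L)\Pi.$$
As $\Pi$ has rank $n$, this yields
\begin{equation}\label{eq_beta}
\|Q^+\beta Q\|_2\le2\Lambda+\sqrt n+3nK^{-4}\le3\Lambda.
\end{equation}

The same estimates hold for $v'-X'\cdot p=(\alpha',\beta')$. Since $QQ^+=1$, the map $c\mapsto Q^+cQ$ preserves products and traces. Hence \eqref{eq_alpha} and \eqref{eq_beta} imply
$$|\omega(v-X\cdot p,\ v'-X'\cdot p)|=|\tr(\alpha\beta'-\alpha'\beta)|\le48\,ns\Lambda^2.$$
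By \eqref{eq_moment}, the difference between $\omega(v,v')$ and $\omega(v-X\cdot p,\ v'-X'\cdot p)$ is
$$\tr\bigl(X\,d\mu_p(v')\bigr)-\tr\bigl(X'\,d\mu_p(v)\bigr)-\tr\bigl(X[X',\mu(p)]\bigr).$$
Its modulus is at most $4nK^{-3}\le K^{-2}$.
\end{proof}

\section{Commuting approximants and optimality of the exponent}\label{s_main}

\subsection{Proof of Theorem \ref{th_step}: the extremal point}
Suppose, to the contrary, that $\nu(p,h)>K^{-24}$ for all $p\in B$ and $h\ne0$. Consider
$$\mathcal D=\{(p,h)\colon p\in B,\ h\ne0,\ \nu(p,h)\le K^{-5}\}.$$
This set contains $(p_0,h_0)$. On it, $|h|\le\nu\le1$. Also $|h|$ is bounded away from zero, by Lemma \ref{lemma_limit} and because $B\cap\mathcal C=\varnothing$. So $\mathcal D$ is compact. Since $\|hF\|_2\le\nu$, Lemma \ref{lemma_lock} shows that $a$ is localized at every point of $\mathcal D$. Let $(p,h)$ be a point where
$$\Psi=\frac1{2n}\Phi(a)-\log\nu(p,h)-\tau\|p-p_0\|_2^2,\qquad\tau=15\,r^{-2}\log K,$$
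attains its maximum over $\mathcal D$. Comparing with $(p_0,h_0)$ and using \eqref{eq_osc}, we find
$$\log\nu(p,h)+\tau\|p-p_0\|_2^2\le-10\log K.$$
Therefore
\begin{equation}\label{eq_interior}
|h|\le\nu(p,h)\le K^{-10},\qquad\|p-p_0\|_2^2\le\tfrac{14}{15}r^2.
\end{equation}
In particular, $(p,h)$ is a local maximum of $\Psi$ in $V\times(\C\setminus\{0\})$.

Put $\Lambda^2=(100\,ns)^{-1}$. From \eqref{eq_scale} and the inequality $\log(1/s)\le2s^{-1/3}$, we get
\begin{equation}\label{eq_Lambda}
2n\tau=\frac{3\log(1/s)}{1000\,ns^{2/3}}\le\Lambda^2,\qquad4n\le\Lambda^2\le K.
\end{equation}

\subsection{Proof of Theorem \ref{th_step}: the dimension count}
Let $(v,\dot h)$ be in the kernel of the differential of the holomorphic map $F$ at $(p,h)$, and restrict $\Psi$ to the line $z\mapsto(p+zv,\,h+z\dot h)$. On this line $F$ has zero derivative at $z=0$. So both $\partial_z$ and $\partial_z\partial_{\bar z}$ of $\log(1+\|F\|_2^2)$ vanish there. The other summand of $\log\nu$, namely $\log|h+z\dot h|$, is harmonic. By \eqref{eq_levi}, the conditions $\partial_z\Psi=0$ and $\partial_z\partial_{\bar z}\Psi\le0$ read
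$$\frac{\dot h}h=\frac1n\tr X-2\tau\langle v,p-p_0\rangle,\qquad\mathcal L(v)^2\le2n\tau\|v\|_2^2.$$
With \eqref{eq_X} and \eqref{eq_Lambda}, they give
\begin{equation}\label{eq_conditions}
|\dot h|\le\tfrac12K^3|h|\,\|v\|_2,\qquad\mathcal L(v)\le\Lambda\|v\|_2.
\end{equation}
The first inequality shows that $(v,\dot h)\mapsto v$ is injective on the kernel. Its image $T\subset V$ thus has dimension at least $(2n^2+1)-n^2=n^2+1$.

We now check the hypotheses of Proposition \ref{prop_iso}. The matrix $g(a)$ is a product of $n$ factors $a-\lambda$ of norm at most $3$. So $\|g(a)\|\le3^n$, and its derivative $\dot g$ in the direction of a unit vector has norm at most $n3^{n-1}$. From $\mu=h\,g(a)+h^2F$ and \eqref{eq_interior}, we obtain $\|\mu(p)\|\le(3^n+1)|h|\le K^{-9}$. For a unit vector $v\in T$, the same identity and \eqref{eq_conditions} give
$$\|d\mu_p(v)\|=\bigl\|\dot h\,(g(a)+2hF)+h\,\dot g\bigr\|\le K\bigl(|\dot h|+|h|\bigr)\le K^4|h|\le K^{-6}.$$
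Proposition \ref{prop_iso} therefore applies to all unit vectors $v,v'\in T$, and yields
$$|\omega(v,v')|\le0.48+K^{-2}<1.$$
This contradicts Lemma \ref{lemma_pair}. \qed

\subsection{Proof of Theorem \ref{th_lower}}
Let $m=\lfloor n/2\rfloor\ge n/3$ and $t=6\ep\le1/100$. We use the truncated exponential $T(u)=\sum_{k=0}^mu^k/k!$. Its zeros have size of order $m$, as is classical \cite{Sze}. Indeed, for $|u|\le m/10$,
$$|e^u-T(u)|\le\frac{|u|^m}{m!}e^{|u|}\le(e/10)^me^{m/10}<e^{-m/10}\le|e^u|,$$
so $T(u)\neq0$. Hence the monic polynomials $\chi_\pm(z)=z^mT(\mp mt/z)$ have all their roots in $|z|<10t$. The roots of $\chi_\pm$ add up to $\pm mt$. Denote those of $\chi_+$ by $\alpha_1,\dots,\alpha_m$ and those of $\chi_-$ by $\alpha_{m+1},\dots,\alpha_{2m}$.

We have $T(u)T(-u)=1+\sum_{k=m+1}^{2m}c_ku^k$ with $|c_k|\le2^k/k!$. Therefore
$$\chi_+\chi_-=z^{2m}+f,\qquad\deg f<m,\qquad\max_{|z|=1}|f|\le\sum_{k>m}(2et)^k\le(6t)^m.$$
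Let $e_k=\prod_{j<k}(z-\alpha_j)$. Newton's interpolation formula gives
$$f=\sum_{k=1}^mf_ke_k,\qquad|f_k|=\Bigl|\frac1{2\pi i}\oint_{|z|=1}\frac{f}{e_{k+1}}\,dz\Bigr|\le(12t)^m=:\eta^2.$$

Let $A$ be multiplication by $z$ on $\C[z]/(z^{2m})$. It is nilpotent, and
$$Ae_k=\alpha_ke_k+e_{k+1}\quad(k<2m),\qquad Ae_{2m}=\alpha_{2m}e_{2m}+\sum_{k\le m}f_ke_k.$$
Declare the basis $e_1,\dots,e_m,\ \eta^{-1}e_{m+1},\dots,\eta^{-1}e_{2m}$ orthonormal, and view $A$ as a $2\times2$ matrix of $m\times m$ blocks. The diagonal blocks are bidiagonal, with norms at most $1+10t$ and traces $\pm mt$. The other two blocks have norms at most $\sqrt m\,\eta\le(24t)^{m/2}$. So $\|A\|\le2$. Put $x=A/2$ and $y=1_m\oplus(-1_m)$. If $n$ is odd, append a diagonal entry $0$ to $x$ and $1$ to $y$. Then
$$\|[x,y]\|\le(24t)^{m/2}\le(144\ep)^{n/6},\qquad\tr(xy)=mt\ge2n\ep.$$

Suppose that $x',y'$ commute. We may assume $\|y'\|\le2$, since otherwise $\|y-y'\|>1$. Simultaneous triangularization gives $|\tr(x'y')|\le2n\spr(x')$. Consequently
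$$2n\ep\le|\tr(xy-x'y')|+|\tr(x'y')|\le2n\bigl(\|x-x'\|+\|y-y'\|+\spr(x')\bigr),$$
as required. \qed

\section{Symmetric pairs and commutators of rank one}\label{s_sqrt}
This section proves Theorem \ref{th_sqrt} and does not use Sections \ref{s_weight} and \ref{s_main}. We intersect the set of exact solutions with a generic affine subspace through the approximate solution, and show that every intersection point is well conditioned. Assume $n\ge2$.

\subsection{Two complete intersections}
The two claims of the theorem correspond to the following data.
\begin{itemize}
\item[(R)] $W$ consists of quadruples $p=(a,b,u,w)$, where $a,b\in\M_n$, $u$ is a column and $w$ is a row. Here $\fg=\M_n$ and $m(p)=[a,b]+uw$. We add $\dot w'\dot u-\dot w\dot u'$ to $\omega(v,v')$ and set $X\cdot p=([X,a],[X,b],Xu,-wX)$.
\item[(S)] $W\subset V$ consists of pairs of symmetric matrices, $\fg$ consists of antisymmetric matrices, and $m=\mu$.
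\end{itemize}
In both cases $m\colon W\to\fg$ is a homogeneous quadratic map, $\omega$ is nondegenerate on $W$, and the trace form is nondegenerate on $\fg$. The identities \eqref{eq_moment} hold for $X\in\fg$ with $m$ in place of $\mu$. Put $Z=m^{-1}(0)$, $e=\dim\fg$ and $d=\dim W-e$. Then $d-e=2n$. We quote the next result from \cite[Theorem 1.1]{GG} in case (R), and from \cite{BPV,Pan} in case (S).

\begin{prp}\label{prop_ci}
The equations $m=0$ define a reduced complete intersection of dimension $d$, and the points at which $a$ has $n$ distinct eigenvalues are dense in it.
\end{prp}

Call $q\in Z$ \emph{regular} if $dm_q$ is onto and $a$ has distinct eigenvalues $\lambda_1,\dots,\lambda_n$. By Proposition \ref{prop_ci}, the other points lie in a subvariety of dimension less than $d$. The following observations on a regular point $q$ hold over any algebraically closed extension of $\C$. Let $P_l$ be the spectral idempotents of $a$, and put $\kappa_l=\tr(P_lb)$.

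In case (S), $b=\sum\kappa_lP_l$. In case (R), $wP_lu=\tr(P_l\,m(q))=0$, so $wP_l=0$ or $P_lu=0$. Moreover
\begin{equation}\label{eq_offdiag}
(\lambda_l-\lambda_k)P_lbP_k=-P_lu\,wP_k.
\end{equation}
If both $wP_l$ and $P_lu$ vanished, then $P_l\cdot q=0$, and $dm_q$ would not be onto by \eqref{eq_moment}. So exactly one of them vanishes. Let $\mathcal I=\{l\colon wP_l=0\}$. Then
\begin{equation}\label{eq_triangular}
b\in\sum_l\kappa_lP_l+\mathfrak n,\qquad\mathfrak n=\sum_{l\in\mathcal I,\,k\notin\mathcal I}P_l\M_nP_k,\qquad\mathfrak n^2=0.
\end{equation}
In both cases the $\kappa_l$ are the eigenvalues of $b$. Write $z=(\lambda_1,\kappa_1,\dots,\lambda_n,\kappa_n)$.

\begin{lem}\label{lemma_darboux}
At a regular point, $\omega=\sum_ld\lambda_l\wedge d\kappa_l$ on $T=\ker dm_q$, and $dz$ has rank $2n$ on $T$.
\end{lem}
\begin{proof}
By \eqref{eq_moment}, the $\omega$-orthogonal complement of $T$ is $\fg\cdot q\subset T$, and $dz$ vanishes on it. Modulo $\fg\cdot q$, every $v\in T$ has $\dot a=\sum\dot\lambda_lP_l$. For such $v$ the $P_l$ have zero derivative, so $d\kappa_l(v)=\tr(P_l\dot b)$. This proves the formula in case (S).

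In case (R) we also have $0=\tr(P_l\,dm_q(v))=wP_l\dot u+\dot wP_lu$. So $\dot wP_l=0$ for $l\in\mathcal I$ and $P_l\dot u=0$ for $l\notin\mathcal I$, and the additional terms of $\omega$ vanish. Finally, $\omega$ has rank $d-e=2n$ on $T$, which gives the last claim.
\end{proof}

\subsection{Proof of Theorem \ref{th_sqrt}: a generic slice}
Let $\ell=\lfloor\sqrt{2n}\rfloor$, so that $112\ell\le160\sqrt n$. It suffices to find $C$ such that, in Euclidean norms,
$$\operatorname{dist}(p,Z)^{112\ell}\le C\,\|m(p)\|$$
for all $p\in W$ with entries of modulus at most $1$. In case (R) this is applied to $p=(x,y,0,0)$.

Suppose that the inequality fails for every $C$. We use the valued fields $\bF\subset\bE$ of Appendix \ref{app}, with $U$ of size $d\times e$. From now on $|\cdot|$ is their non-archimedean absolute value. By (V1), the inequality also fails over $\bF$ for the infinitely large constant $C=1/t$. This gives $p_0\in W(\bF)$ with $|p_0|\le1$ and
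\begin{equation}\label{eq_contra}
|q-p_0|^{112\ell}>|m(p_0)|>0
\end{equation}
for all $q\in Z(\bF)$. By (V2), the same holds for all $q\in Z(\bE)$.

Identify $W$ with $\C^d\oplus\C^e$. Let $\pi=(1_d\ \ U)\colon W(\bE)\to\bE^d$ and $\mathcal A=p_0+\ker\pi$. The residues of the entries of $U$ are algebraically independent over $\C$. So the reduction of $\ker\pi$ is a generic subspace of dimension $e$, and it meets the $d$-dimensional cone $Z$ only at $0$. This means that
$$|m(v)|=|v|^2,\qquad v\in\ker\pi.$$
By B\'ezout's theorem, each equation $m=\text{const}$ has $2^e$ solutions in $\mathcal A$, counted with multiplicity. Also, every $q\in Z\cap\mathcal A$ satisfies $|q-p_0|\le1$.

Fix such a $q$, and put $\varrho=|q-p_0|\in(0,1]$. Since $\pi(q-p_0)=0$, one of the last $e$ coordinates of $q-p_0$ has absolute value $\varrho$. Say it is the $j$th, and call it $\gamma$. Consider the derivations $D_k=-\gamma^{-1}\partial/\partial U_{kj}$ of $\bE$, for $1\le k\le d$. By (V3),
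$$|D_kq|=|D_k(q-p_0)|\le1.$$
Differentiating $\pi(q-p_0)=0$ shows that $\pi D_kq$ is the $k$th standard basis vector. The $d$ vectors $D_kq$ are thus independent, so the coordinates of $q$ have transcendence degree at least $d$ over $\bF$. It follows that $q$ is regular, and that the $D_kq$ form a basis of $T=\ker dm_q$. For $v\in T$ put $D_v=\sum_k(\pi v)_kD_k$. Then
\begin{equation}\label{eq_cauchy}
D_vq=v,\qquad|v|=|\pi v|,\qquad|D_vf|\le\varrho^{-1}|v|\,|f|\quad(f\in\bE).
\end{equation}

\subsection{Proof of Theorem \ref{th_sqrt}: conditioning of the intersection points}
Put $N=\varrho^{-2\ell}\ge\varrho^{-2}$.

\begin{lem}\label{lemma_cond}
We have $|v|\le N^{28}|dm_q(v)|$ for all $v\in\ker\pi$.
\end{lem}
\begin{proof}
\emph{Step 1: the eigenvalues are in general position.} Since $|q|\le1$, we have $|z|\le1$. By \eqref{eq_cauchy}, each coordinate of $dz$ is a functional on $T$ of norm at most $\varrho^{-1}$. By (V4) it has the form $\omega(\cdot,v)$ with $v\in W(\bE)$ and $|v|\le\varrho^{-1}$. It vanishes on $\fg\cdot q$, so $v\in T$. By Lemma \ref{lemma_darboux}, $dz(v)$ is, up to sign, the basis vector of the conjugate coordinate. Applying \eqref{eq_cauchy} to these $2n$ vectors, we obtain
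\begin{equation}\label{eq_markov}
|\partial_kf(z)|\le\varrho^{-2}|f(z)|
\end{equation}
for every complex polynomial $f$ in $2n$ variables and each partial derivative $\partial_k$. In particular $|\lambda_l-\lambda_k|\ge\varrho^2\ge N^{-1}$ for $l\ne k$. Iterating \eqref{eq_markov} shows that $f(z)\ne0$ whenever $f\ne0$.

\emph{Step 2: the idempotents are bounded.} Choose $n$ distinct monomials $f_1,\dots,f_n$ of degree at most $\ell$ in two variables. Then $\Delta=\det[f_k(\lambda_l,\kappa_l)]$ is a nonzero polynomial in $z$. Let $L_l(\lambda,\kappa)$ be obtained by replacing the $l$th point in $\Delta$ by $(\lambda,\kappa)$ and dividing by $\Delta(z)$. Then $L_l(\lambda_k,\kappa_k)=\delta_{lk}$. By \eqref{eq_markov}, the Taylor coefficients of $L_l$ at $(\lambda_l,\kappa_l)$ have absolute value at most $N$. So $S_l=L_l(a,b)$, with $a$ written to the left of $b$, satisfies $|S_l|\le N$.

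In case (S), $P_l=S_l$. In case (R), \eqref{eq_triangular} gives $S_l=P_l+Y_l$ with $Y_l\in\mathfrak n$. For $l\in\mathcal I$ and $k\notin\mathcal I$ we have $S_l^2=P_l+P_lY_l$ and $S_k^2=P_k+Y_kP_k$, whence
$$S_l^2(a-\lambda_l)S_k^2=(\lambda_k-\lambda_l)P_lY_lP_k,\qquad S_l^2(a-\lambda_k)S_k^2=(\lambda_l-\lambda_k)P_lY_kP_k.$$
Dividing by $\lambda_k-\lambda_l$ and summing over $k$ or $l$, we get $|P_lY_l|\le N^5$ and $|Y_kP_k|\le N^5$. So in both cases $|P_l|\le N^5$ for all $l$.

\emph{Step 3: the nonzero components of $u$ and $w$ are not small.} In case (R), let $l\in\mathcal I$ and $v=P_l\cdot q=(0,[P_l,b],P_lu,0)\in T$. By \eqref{eq_offdiag}, $|v|\le N^6|P_lu|$. On the other hand $D_v(P_lu)=P_lu\ne0$, so $|v|\ge\varrho$ by \eqref{eq_cauchy}. Thus $|P_lu|\ge N^{-7}$. In the same way $|wP_k|\ge N^{-7}$ for $k\notin\mathcal I$.

\emph{Step 4: inversion of $dm_q$.} Write $X\in\fg(\bE)$ as
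$$X=X_0+\sum_lc_lP_l,\qquad X_0=\sum_{k\ne l}\frac{P_k[X,a]P_l}{\lambda_l-\lambda_k},\qquad c_l=\tr(XP_l).$$
Then $|X_0|\le N^{11}|X\cdot q|$. In case (S), $c_l=0$ because $P_l$ is symmetric. In case (R), the identities $c_lP_lu=P_l(X-X_0)u$ and $c_lwP_l=w(X-X_0)P_l$, together with Step 3, give $|c_l|\le N^{23}|X\cdot q|$. In both cases $|X|\le N^{28}|X\cdot q|$.

By \eqref{eq_moment}, $dm_q$ is the transpose of $X\mapsto X\cdot q$. Hence, by (V4), for each $v\in\ker\pi$ there is $v_1$ with $dm_q(v_1)=dm_q(v)$ and $|v_1|\le N^{28}|dm_q(v)|$. Since $v-v_1\in T$, \eqref{eq_cauchy} gives $|v-v_1|=|\pi v_1|\le|v_1|$. Thus $|v|\le|v_1|$.
\end{proof}

\subsection{Proof of Theorem \ref{th_sqrt}: counting solutions}
Now let $\varrho$ be the minimum of $|q-p_0|$ over $Z\cap\mathcal A$, and put $\theta=\varrho^{56\ell}\le\varrho$. By Lemma \ref{lemma_cond}, $|dm_q(v)|\ge\theta|v|$ for all $q\in Z\cap\mathcal A$ and $v\in\ker\pi$. So all zeros of $m$ on $\mathcal A$ are simple, and there are exactly $2^e$ of them. If $q$ and $q+v$ are two distinct zeros, then $dm_q(v)=-m(v)$, and so $|v|\ge\theta$.

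By \eqref{eq_contra}, $|m(p_0)|<\theta^2$. By (V5), the equation $m=m(p_0)$ has a solution in $\mathcal A$ at distance less than $\theta$ from each zero $q$. These $2^e$ solutions are distinct, so there are no others, and $p_0$ is one of them. Hence $\varrho<\theta\le\varrho$, a contradiction. \qed

\appendix
\section{Valued fields}\label{app}
Let $\bF$ be the field of complex Puiseux series in $t$, with the $t$-adic absolute value. It is algebraically closed, and nonzero complex numbers have absolute value $1$. Let $U$ be a matrix of indeterminates. Give $\bF(U)$ the Gauss absolute value, which on a polynomial is the largest absolute value of its coefficients. Extend it to an algebraic closure $\bE$ of $\bF(U)$. For vectors and matrices, $|\cdot|$ is the maximum over the entries. This norm is submultiplicative and is unchanged by complex linear changes of coordinates. We use the following standard facts; see \cite{EP} for background.

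\begin{itemize}
\item[(V1)] The real Puiseux series form a real closed field with complexification $\bF$. By the Tarski--Seidenberg principle, it satisfies the same first-order statements as $\mathbb R$.
\item[(V2)] If a finite system of polynomial equations and inequalities $|f_1|\le|f_2|$ with coefficients in $\bF$ has a solution over $\bE$, then it has one over $\bF$. This is Robinson's model completeness theorem \cite{Rob}.
\item[(V3)] The derivation $\partial=\partial/\partial U_{kj}$ extends uniquely to $\bE$, and $|\partial f|\le|f|$ for all $f\in\bE$.
\item[(V4)] A linear functional on a subspace of $\bE^k$ extends to $\bE^k$ with the same norm. Indeed, elimination with largest pivots carries the subspace isometrically to a coordinate subspace.
\item[(V5)] (Hensel's lemma.) Let $f\colon\bE^k\to\bE^k$ be a polynomial map with coefficients of absolute value at most $1$. Suppose that $|df_0(v)|\ge\theta|v|$ for all $v$, and that $|f(0)|<\theta^2$. Then $f$ has a zero of norm less than $\theta$.
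\end{itemize}

Here is a proof of the inequality in (V3). It is clear for polynomials, hence holds on $\bF(U)$ and on its completion. The value group is divisible and the residue characteristic is zero. So, by Ostrowski's theorem, the finite extension of the completion generated by $f$ is unramified. Its valuation ring is then generated, over that of the completion, by a root $\vartheta$ of a monic integral polynomial $P$ with $|P'(\vartheta)|=1$. Differentiating $P(\vartheta)=0$ gives $|\partial\vartheta|\le1$, so $\partial$ preserves this valuation ring. It remains to multiply $f\neq0$ by an element of $\bF$ so that $|f|=1$.

\end{document}
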